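\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Vol{\operatorname{Vol}}
\def\im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\RT{\mathrm{RT}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\ba{\mathbf{a}}
\def\bff{\mathbf{f}}
\def\bg{\mathbf{g}}
\def\bn{\mathbf{n}}
\def\bp{\mathbf{p}}
\def\bz{\mathbf{z}}
\def\bl{\boldsymbol{l}}
\def\bxi{\boldsymbol{\xi}}
\def\bal{\boldsymbol{\alpha}}
\def\U{\mathsf{U}}
\def\tp{^{\!\top}}

\title[The KLV Partition Function at Roots of Unity]{The Kashaev--Luo--Vartanov Partition Function\\ at Roots of Unity:\\ A positive state sum for the volume of cusped 3-manifolds}
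\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a root of unity counterpart of the Kashaev--Luo--Vartanov (KLV) partition function. It is a finite sum of products of quantum trinomial coefficients over integer angle structures, and all of its terms are positive. For every geometric triangulation we prove that it grows exponentially at the rate of the hyperbolic volume, with the same 1-loop term as the KLV integral. By a theorem of Ge, this applies to every orientable cusped hyperbolic 3-manifold.

We also prove an exact squared norm property, valid for every ideal triangulation and every solution of its gluing equations. The product of the cyclic quantum dilogarithm state sums at a root of unity and at its inverse is a Laurent polynomial in the shape parameters. Its support is bounded independently of the order of the root of unity, its coefficients are explicit sums of quantum trinomials, and its constant term is the positive state sum. Under a finite geometric condition the constant term dominates, and we obtain the asymptotics of the whole product for every solution.
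\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Quantum invariants are expected to see the volume of a hyperbolic 3-manifold in two ways. Finite state sums at roots of unity should grow exponentially, as in the conjectures of Kashaev \cite{Ka}, Chen--Yang \cite{CY}, Baseilhac--Benedetti \cite{BB} and Bonahon--Wong--Yang \cite{BWY}. Noncompact state integrals, such as those of Andersen--Kashaev \cite{AK} and Kashaev--Luo--Vartanov \cite{KLV}, should decay exponentially.

On the noncompact side there are now general theorems. Wong \cite{W} wrote the KLV partition function as the integral of the squared norm of a Reshetikhin--Turaev type function, and found its decay rate and 1-loop term for all geometric triangulations. Liu, Ming, Sun, Wu and Yang \cite{LMSWY} found the decay rate of their Turaev--Viro type integral in the same generality. Geometric triangulations always exist by the work of Ge \cite{G}. These results are possible because an angle structure provides a contour on which the real part of the potential is concave.

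At roots of unity, the published results concern particular manifolds or families; see for instance \cite{O,MWY}. For the quantum hyperbolic invariants of cusped manifolds, the figure-eight knot complement was treated only recently \cite{BBA}. The terms of the state sums oscillate, they are usually much larger than their sum, and the geometric critical point usually lies off the domain of summation.

In this paper we show that angle structures are also present at roots of unity, and that they appear on passing to the squared norm. The cyclic quantum dilogarithm spans the image of a projector of rank one. When this projector is expanded in Weyl operators, its coefficients are quantum trinomials, and they vanish outside the triangle of positively oriented angles. Gluing the tetrahedra gives a sum over angle assignments whose cone angles are multiples of $\pi$. In its principal part, where all cone angles are $2\pi$, the phases cancel exactly. We regard this positive part as the KLV partition function at a root of unity, and we prove the volume conjecture for it, with the 1-loop term, for all orientable cusped hyperbolic 3-manifolds.

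We do not prove the conjectures of \cite{Ka,CY,BB,BWY}. The positive sum depends on the triangulation, in a way described exactly in Proposition \ref{pachner}. The squared norm also contains finitely many signed sums. We give them explicitly, but we can show that they are negligible only under an extra hypothesis.

\subsection{Main results}
Let $M$ be a connected oriented 3-manifold with $k\ge 1$ torus cusps, and let $X=\{T_1,\dots,T_N\}$ be an ideal triangulation of $M$. We mostly follow the notation of \cite{W}. The three pairs of opposite edges of $T_j$ carry the shape parameters $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. Fix an essential simple closed curve $l_j$ on each cusp and write $\bl=(l_1,\dots,l_k)$.

Let $\mathbf G,\mathbf G',\mathbf G''$ be the $N\times N$ gluing matrices. Their first $N-k$ rows count the parameters $z_j,z_j',z_j''$ around $N-k$ edges, chosen as in Section \ref{secNZ}. Their last $k$ rows count these parameters, with signs, along $l_1,\dots,l_k$. Put
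$$\bA=\mathbf G-\mathbf G',\qquad \bB=\mathbf G''-\mathbf G',\qquad \nu=(2,\dots,2,0,\dots,0)\tp-\mathbf G'(1,\dots,1)\tp .$$
For $\bxi\in\CC^k$ and $u=(0,\dots,0,\xi_1,\dots,\xi_k)\tp$, the gluing equations are
\begin{equation}\label{glue}
\prod_{j=1}^N z_j^{\bA_{ij}}(z_j'')^{\bB_{ij}}=(-1)^{\nu_i}e^{u_i},\qquad i=1,\dots,N .
\end{equation}
A solution is any $\bz\in(\CC\setminus\{0,1\})^N$ satisfying \eqref{glue}.

We record only the first and third angles of each tetrahedron, so that angles form a vector $\ba=(a,a'')$ with $a,a''\in\RR^N$. The leading-trailing deformations are given by the map
$$\partial:\RR^N\to\RR^{2N},\qquad \partial s=(\bB\tp s,\,-\bA\tp s).$$
We view $\ZZ^{N-k}$ as the first $N-k$ coordinates of $\ZZ^N$, and set $\Gamma=\partial\ZZ^N$ and $\Gamma_e=\partial\ZZ^{N-k}$. Let $\bff=(f,f'')\in\ZZ^{2N}$ be a strong combinatorial flattening. This means that $\pi\bff$ has angle sum $2\pi$ around each edge and zero angular holonomy along each essential peripheral curve.

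Throughout, $r\ge3$ is odd, $q=e^{\pi i/r}$ and $\zeta=q^2$. Let $[n]=\sin(\pi n/r)/\sin(\pi/r)$ and $[n]!=[1]\cdots[n]$. For $\ba\in\ZZ^{2N}$ put $a_j'=r-1-a_j-a_j''$ and
$$w_r(\ba)=\prod_{j=1}^N\frac{[r-1]!}{[a_j]!\,[a_j']!\,[a_j'']!}$$
if all $a_j,a_j',a_j''$ are nonnegative. This number is positive. Otherwise put $w_r(\ba)=0$.

\begin{definition}\label{defW}
The KLV partition function of $X$ at level $r$ is
$$W_r(X)=\sum_{s\in\ZZ^{N-k}}w_r\big((r-1)\bff+\partial s\big).$$
\end{definition}

This is the formula of \cite{KLV} with integer edge states in place of real ones and with $1/[a]!$ in place of the hyperbolic gamma function. For each $\ba$ that contributes, $\pi\ba/(r-1)$ is a nonnegative angle structure with zero peripheral holonomy. The sum lies in $\ZZ[2\cos(\pi/r)]$ and depends only on $X$ and $r$ (see Section \ref{secNZ}). For the standard triangulation of the figure-eight knot complement it equals
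$$\sum_{0\le s<r/2}\bigg(\frac{[2s]!}{[s]!\,[s]!}\bigg)^2 .$$

We also need shifted versions of this sum. For $\bn=(n,n'')\in\ZZ^{2N}$, let
$$d(\bn)=\bA n+\bB n'',\qquad \bz^{\bn}=(-1)^{n\cdot n''}\prod_{j=1}^N(z_j'')^{n_j}z_j^{-n_j''},$$
and define
\begin{align*}
W_r(X,\bn)&=\sum_{s\in\ZZ^{N-k}}(-1)^{s\cdot d(\bn)}\,w_r\big((r-1)\bff+r\bn+\partial s\big),\\
Z_r(X,\bxi,\bn)&=\sum_{s\in\ZZ^{N}}(-1)^{s\cdot d(\bn)}\,e^{s\cdot u/r}\,w_r\big((r-1)\bff+r\bn+\partial s\big).
\end{align*}
Thus $W_r(X,\mathbf 0)=W_r(X)$. As $r\to\infty$, the angles in these sums have cone angle $(2+d_i(\bn))\pi$ around the $i$-th edge.

The Reshetikhin--Turaev type functions $\RT_r(\bz,\bxi)$ and $\RT^\vee_r(\bz,\bxi)$ are given in Definition \ref{defRT}. They are the state sums obtained by gluing one cyclic quantum dilogarithm for each tetrahedron, at $\zeta$ and at $\zeta^{-1}$ respectively.

\begin{theorem}\label{thm1}
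Let $X$ be any ideal triangulation of $M$ and let $\bz$ be any solution of \eqref{glue}.
\begin{enumerate}
\item We have
$$(\RT_r\RT_r^\vee)(\bz,\bxi)=\sum_{[\bn]\in\ZZ^{2N}/\Gamma}\bz^{\bn}\,Z_r(X,\bxi,\bn).$$
\item Averaging over the boundary states gives
$$\frac1{r^k}\sum_{x\in(\ZZ/r)^k}(\RT_r\RT_r^\vee)(\bz,\bxi+2\pi i x)
=W_r(X)+\sum_{0\neq[\bn]\in\ZZ^{2N}/\Gamma_e}\bz^{\bn}\,W_r(X,\bn).$$
\item If $\det\bB=\pm1$ and $\bxi=\mathbf 0$, then
$$\big|(\RT_r\RT_r^\vee)(\bz,\mathbf 0)\big|=\frac{|\tau_{\bz,r}\,\tau_{\overline{\bz},r}|}{|\tau_{\bz,1}|^2},$$
where $\tau_{\bz,r}$ is the level $r$ 1-loop invariant of Dimofte and Garoufalidis \cite{DG2}.
\end{enumerate}
In (1) and (2), each term depends only on the class $[\bn]$, and it vanishes outside a finite set of classes that is independent of $r$, $\bz$ and $\bxi$.
\end{theorem}

To state the asymptotics, let $\mathcal P$ be the compact set of all $\bal=(\alpha,\alpha'')\in\RR^{2N}$ for which $\alpha_j$, $\alpha_j''$ and $\alpha_j'=\pi-\alpha_j-\alpha_j''$ are nonnegative. Let $V(\bal)$ be the total volume of the ideal tetrahedra with these angles. The 1-loop invariant of \cite{DG} is
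$$\tau(M,\bl,X,\bz)=\pm\frac12\det\big(\bA\Delta_{\bz''}+\bB\Delta_{\bz}^{-1}\big)\prod_{j=1}^Nz_j^{f_j''}(z_j'')^{-f_j},$$
where $\Delta_{\bz}$ and $\Delta_{\bz''}$ are diagonal with entries $z_j$ and $z_j''$. Ming and Wu \cite{MW} identified it with the adjoint twisted Reidemeister torsion. We call $X$ \emph{geometric} if the complete hyperbolic structure of $M$ is realized by shapes $\bz^0$ with $\im z^0_j>0$ for all $j$.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item If $X$ is geometric, then as $r\to\infty$ through odd integers,
$$W_r(X)=\frac{\exp\big(\frac r\pi\Vol(M)\big)}{2\,r^{k/2}\sqrt{\Big|\det\im\Big(\frac{\partial\omega_{m_i}}{\partial\omega_{l_j}}\Big)\Big|\;\big|\tau(M,\bl,X,\bz^0)\big|^2}}\,\big(1+O(r^{-1})\big).$$
Here $m_j$ is a peripheral curve with $m_j\cdot l_j=1$, and $\omega_{m_j},\omega_{l_j}$ are the logarithmic holonomies on the deformation space near $\bz^0$. Moreover, for each fixed $\bxi$,
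$$Z_r(X,\bxi,\mathbf 0)=\frac{\exp\big(\frac r\pi\Vol(M)\big)}{2\,|\tau(M,\bl,X,\bz^0)|}\,\big(1+O(r^{-1})\big).$$
\item Let $\bal$ be a strict angle structure on any $X$, and let $\ba_r\in\ZZ^{2N}$ satisfy $\pi\ba_r/r\to\bal$. Then
$$\lim_{r\to\infty}\frac\pi r\log\sum_{s\in\ZZ^{N-k}}w_r(\ba_r+\partial s)$$
is the largest volume of a nonnegative angle structure with the same peripheral angular holonomies as $\bal$. If $\bal$ consists of the arguments of a solution $\bz$ of \eqref{glue}, the limit is the volume of the possibly incomplete hyperbolic structure given by $\bz$.
\end{enumerate}
\end{theorem}

Part (1) has the exponent and the 1-loop term of the asymptotic formula in \cite{W}, with $\hbar$ replaced by $-1/r$.

Ge \cite{G} proved that the Epstein--Penner decomposition of a cusped hyperbolic 3-manifold can be subdivided, without new vertices, into a geometric triangulation. Take the decomposition given by cusp neighborhoods of equal volume. It has finitely many such subdivisions $X$, and we let $W_r(M)$ be the largest of the numbers $W_r(X)$. By Mostow--Prasad rigidity, $W_r(M)$ is an invariant of $M$. Theorem \ref{thm2}(1) gives the following.

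\begin{corollary}
For every orientable cusped hyperbolic 3-manifold $M$,
$$\lim_{r\to\infty,\ r\ \mathrm{odd}}\ \frac{\pi}{r}\log W_r(M)=\Vol(M).$$
\end{corollary}

Our last result concerns the whole of the squared norm. Let $\mathcal P_\pi\subset\mathcal P$ be the set of $\bal$ whose angle sum around every edge is a multiple of $\pi$. Consider the condition
\begin{equation}\tag{D}
V(\bal)<\Vol(M)\ \text{ for all $\bal\in\mathcal P_\pi$ with some edge sum different from $2\pi$.}
\end{equation}
Checking (D) amounts to maximizing a concave function on finitely many polytopes.

\begin{theorem}\label{thm3}
Let $X$ be geometric and let $\bz$ be any solution of \eqref{glue}. Then
$$\limsup_{r\to\infty}\frac\pi r\log\big|(\RT_r\RT_r^\vee)(\bz,\bxi)\big|\le\max_{\mathcal P_\pi}V .$$
Suppose further that \textup{(D)} holds.
\begin{enumerate}
\item If $\det\bB=\pm1$, then
$$(\RT_r\RT_r^\vee)(\bz,\bxi)=\frac{\exp\big(\frac r\pi\Vol(M)\big)}{2\,|\tau(M,\bl,X,\bz^0)|}\,\big(1+O(r^{-1})\big).$$
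\item If the end compactification $\widehat M$ has $H^1(\widehat M;\ZZ/2)=0$, then the average in Theorem \ref{thm1}(2) equals $W_r(X)(1+O(e^{-\epsilon r}))$ for some $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The leading terms in (1) and (2) do not depend on $\bz$. For the growth rate of the quantum hyperbolic invariants of the figure-eight knot complement, such rigidity was found in \cite{BBA}. The homological hypothesis holds for all link complements in $S^3$. Condition \textup{(D)} holds when all tetrahedra of $X$ are regular, since the regular ideal tetrahedron is the only one of maximal volume. We do not expect \textup{(D)} to hold in general. Without it, one has to exploit the signs in the sums $W_r(X,\bn)$, and we leave this open.
\end{remark}

\begin{remark}
The description of the cyclic quantum dilogarithm by Weyl operators goes back to \cite{BaBa,FK}. Tetrahedral weights that factor over the three angles appear in \cite{KLV} for Faddeev's function and in \cite{GK} for the 3D index. The product of the invariants at $q$ and $q^{-1}$ is studied arithmetically in \cite{GSWZ}. Cone angles in $\pi\ZZ$ occur in Luo's generalized gluing equations \cite{L}. The expression under the square root in Theorem \ref{thm2} is due to Hodgson, Kricker and Siejakowski \cite{HKS}.
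\end{remark}

\subsection{Outline of the paper}
Section \ref{secprelim} collects facts on Neumann--Zagier matrices, the volume functional and quantum factorials. It includes the parity statement, Lemma \ref{parity}, that is responsible for positivity. In Section \ref{secRT} we expand the projector of a tetrahedron (Proposition \ref{proj}), define the Reshetikhin--Turaev type functions and prove Theorem \ref{thm1}. In Section \ref{secasym} we compute the Hessian of the volume (Proposition \ref{hess}), prove Theorems \ref{thm2} and \ref{thm3}, and determine the effect of a 2--3 move.

\section{Preliminary}\label{secprelim}

\subsection{Neumann--Zagier matrices}\label{secNZ}
Every edge and every peripheral curve gives a row in $\ZZ^{2N}$, formed in the same way as the rows of $(\bA\ \bB)$. Let $(\bC\ \bD)$ be the $k$ rows given by $m_1,\dots,m_k$. We use the following known facts.
\begin{itemize}
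\item[(F1)] There are $N-k$ edges whose rows form a basis of the lattice spanned by the rows of all $N$ edges \cite[Section 4]{GHRS}. We use these edges to define $\bA$ and $\bB$.
\item[(F2)] The matrix $(\bA\ \bB)$ has rank $N$, the matrix $\bA\bB\tp$ is symmetric, and $\bC\bB\tp-\bD\bA\tp=\pm2\,(0\ \ \mathrm{Id}_k)$ \cite{NZ}.
\item[(F3)] The torsion subgroup of $\ZZ^{2N}/\Gamma_e$ is isomorphic to $H^1(\widehat M;\ZZ/2)$ \cite[Theorem 4.2]{N}.
\item[(F4)] A strong combinatorial flattening exists \cite[Lemma 6.1]{N}. It satisfies $\bA f+\bB f''=\nu$.
\end{itemize}
By (F1) and (F2), the map $\partial$ is injective, and adding $\partial s$ changes neither the edge sums nor the holonomies along $\bl$. By (F2) and a dimension count,
\begin{equation}\label{kernel}
\partial\RR^{N-k}=\ker\begin{pmatrix}\bA&\bB\\ \bC&\bD\end{pmatrix}.
\end{equation}
This is the space of deformations that preserve all edge sums and all peripheral holonomies. In particular, two strong flattenings differ by a torsion element of $\ZZ^{2N}/\Gamma_e$. Since $r-1$ is even, (F3) shows that the coset $(r-1)\bff+\Gamma_e$ does not depend on $\bff$. By (F1) it does not depend on the chosen edges. Hence $W_r(X)$ depends only on $X$ and $r$.

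\begin{lemma}\label{inj}
If $s\in\ZZ^N$ and $\partial s\equiv0\pmod r$, then $s\equiv0\pmod r$.
\end{lemma}

\begin{proof}
Apply $(\bC\ \bD)$ to $\partial s$. By (F2), and because $r$ is odd, the last $k$ entries of $s$ are divisible by $r$. We may therefore assume $s\in\ZZ^{N-k}$. Write $\partial s=r\bp$. The class of $\bp$ in $\ZZ^{2N}/\Gamma_e$ has odd order, so $\bp\in\Gamma_e$ by (F3). As $\partial$ is injective, $r$ divides $s$.
\end{proof}

\begin{lemma}\label{parity}
For all $s\in\ZZ^N$ we have $(\bA\tp s)\cdot(\bB\tp s)\equiv\nu\cdot s\pmod2$.
\end{lemma}

\begin{proof}
Since $\bA\bB\tp$ is symmetric, it suffices to show that $(\bA\bB\tp)_{ii}\equiv\nu_i$. Truncate the tetrahedra. The $i$-th row comes from a closed normal curve $\gamma$ on the boundary, which is either some $l_j$ or a small loop around one end of an edge. Each normal arc of $\gamma$ cuts off one corner of a truncation triangle, and so determines an edge of a tetrahedron. Let $g_j,g_j',g_j''$ be the numbers of arcs in $T_j$ whose edge is labeled $z_j,z_j',z_j''$. Modulo $2$ we have $\nu_i\equiv\sum_j g_j'$ and
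$$(\bA\bB\tp)_{ii}\equiv\sum_j(g_j+g_j')(g_j''+g_j')\equiv\sum_j g_j'+\sum_j(g_jg_j'+g_j'g_j''+g_j''g_j).$$
We must show that the last sum is even.

Count the unordered pairs of endpoints of arcs that lie on the same hexagonal face of the same tetrahedron. This count is even, because the faces are glued in pairs and the gluings match the endpoints. The two endpoints of an arc lie on the two faces containing its edge. So two arcs in the same tetrahedron contribute $2$ if their edges are equal, $0$ if their edges are opposite, and $1$ otherwise. The third case occurs exactly when the labels differ. Hence the count is congruent to the last sum.
\end{proof}

\subsection{The volume functional}
Let $\Lambda(t)=-\int_0^t\log|2\sin x|\,dx$ be the Lobachevsky function. Then
$$V(\bal)=\sum_{j=1}^N\big(\Lambda(\alpha_j)+\Lambda(\alpha_j')+\Lambda(\alpha_j'')\big).$$
We recall some facts due to Casson and Rivin \cite{R,FG}. The function $V$ is continuous and concave on $\mathcal P$. At an interior point its Hessian is $-h$, where
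\begin{equation}\label{defh}
h(\bp,\bp)=\sum_{j=1}^N\big(p_j^2\cot\alpha_j+(p_j+p_j'')^2\cot\alpha_j'+(p_j'')^2\cot\alpha_j''\big)
\end{equation}
is positive definite. If $X$ is geometric and $\bal^0$ consists of the arguments of $\bz^0$, then $\bal^0$ is the unique maximum of $V$ among nonnegative angle structures, and $V(\bal^0)=\Vol(M)$.

Let $\bz$ be the shapes of the tetrahedra with angles $\bal$, where $\bal$ is an interior point. The law of sines gives
\begin{equation}\label{sines}
|z_j|=\frac{\sin\alpha_j'}{\sin\alpha_j''},\qquad |z_j''|=\frac{\sin\alpha_j}{\sin\alpha_j'}.
\end{equation}
It follows that
\begin{equation}\label{dV}
\begin{aligned}
dV_{\bal}(\bp)&=p''\cdot\log|\bz|-p\cdot\log|\bz''|,\\
dV_{\bal}(\partial s)&=-s\cdot\big(\bA\log|\bz|+\bB\log|\bz''|\big).
\end{aligned}
\end{equation}

\subsection{Quantum factorials and Laplace's method}

\begin{lemma}\label{wasym}
Let $\ba\in\ZZ^{2N}$ and suppose that $\bal=\pi\ba/(r-1)$ lies in $\mathcal P$.
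\begin{enumerate}
\item Uniformly in $\ba$, we have $\log w_r(\ba)=\frac r\pi V(\bal)+O(\log r)$.
\item Uniformly for $\bal$ in a compact subset of the interior of $\mathcal P$,
$$w_r(\ba)=r^{-N/2}\,e^{\frac r\pi V(\bal)}\,\rho(\bal)\,\big(1+O(r^{-1})\big),\qquad \rho(\bal)=\prod_\beta(2\sin\beta)^{\frac\beta\pi-\frac12},$$
where $\beta$ runs over the $3N$ angles of $\bal$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le a\le r-1$, put $\{a\}!=\prod_{j=1}^a2\sin(\pi j/r)$ and $t_a=\pi(a+\frac12)/r$. Then $\{a\}!\,\{r-1-a\}!=\{r-1\}!=r$. We claim that
\begin{equation}\label{fact}
\log\{a\}!=\frac12\log r-\frac r\pi\Lambda(t_a)+O\Big(\frac1{a+1}+\frac1{r-a}\Big).
\end{equation}
Since $\Lambda(\pi-t)=-\Lambda(t)$, we may assume $a\le(r-1)/2$. Write $\log(2\sin x)=\log(2x)+\log(\sin x/x)$. Stirling's formula gives
$$\sum_{j=1}^a\log\frac{2\pi j}r=\frac12\log r+\frac r\pi\int_0^{t_a}\log(2x)\,dx+O\Big(\frac1{a+1}\Big).$$
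The function $\log(\sin x/x)$ is smooth on $[0,\pi/2]$ and vanishes at $0$. By the midpoint rule, its sum over the points $\pi j/r$, $1\le j\le a$, is $r/\pi$ times its integral over $[0,t_a]$, up to $O(r^{-1})$. This proves \eqref{fact}.

The weight of a tetrahedron is $r/(\{a\}!\{a'\}!\{a''\}!)$. For $\beta=\pi a/(r-1)$ we have $t_a=\beta+(\frac\pi2-\beta)/r$. Part (1) follows because $\Lambda$ has modulus of continuity $O(\delta\log\delta^{-1})$. Part (2) follows from Taylor's formula and $\Lambda'(\beta)=-\log(2\sin\beta)$.
\end{proof}

\begin{lemma}\label{laplace}
Let $F$ be a smooth real function with a nondegenerate local maximum at $0\in\RR^n$. Let $g$ be smooth and supported in a sufficiently small neighborhood of $0$, with $g(0)\ne0$. Then, for any $y_0\in\RR^n$,
$$\sum_{y\in y_0+\frac1{r-1}\ZZ^n}g(y)e^{rF(y)}=\frac{(2\pi r)^{n/2}\,g(0)\,e^{rF(0)}}{\sqrt{\det(-\mathrm{Hess}\,F(0))}}\big(1+O(r^{-1})\big).$$
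\end{lemma}

\begin{proof}
The derivatives of order $j$ of $ge^{r(F-F(0))}$ are $O(r^{j/2})$. In the Poisson summation formula the nonzero frequencies lie in $(r-1)\ZZ^n$, so integration by parts shows that their total contribution is $O(r^{-K}e^{rF(0)})$ for every $K$. The zero frequency gives $(r-1)^n\int ge^{rF}$, to which Laplace's method applies.
\end{proof}

\section{The state sum and the Reshetikhin--Turaev type functions}\label{secRT}

\subsection{Weyl operators and the projector of a tetrahedron}
Put $\omega=-q=\zeta^{(1-r)/2}$. Then $\omega^2=\zeta$ and $\omega^r=1$. For $(b,c)\in\ZZ^{2N}$, define an operator on functions $v:(\ZZ/r)^N\to\CC$ by
$$(\U(b,c)v)(m)=\zeta^{c\cdot m}\,\omega^{-b\cdot c}\,v(m-b).$$
It depends only on $(b,c)$ modulo $r$. A direct computation gives
\begin{equation}\label{weyl}
\U(b,c)\,\U(\tilde b,\tilde c)=\omega^{\tilde b\cdot c-b\cdot\tilde c}\,\U(b+\tilde b,c+\tilde c).
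\end{equation}
Hence, for $\bg,\bp,\tilde\bp\in\ZZ^{2N}$,
\begin{equation}\label{trace}
\U(\bg)\U(\bp)\U(\bg)=\U(\bp+2\bg),\qquad
\Tr\big(\U(-\tilde\bp)\U(\bp)\big)=\begin{cases}r^N&\text{if }\bp\equiv\tilde\bp\pmod r,\\0&\text{otherwise.}\end{cases}
\end{equation}

Choose $r$-th roots $\theta_j$ of $z_j$ and $\theta_j''$ of $z_j''$. We use multi-index notation for their powers, and we write $(x;\zeta)_m=\prod_{i=0}^{m-1}(1-x\zeta^i)$. The products of the cyclic quantum dilogarithms of the tetrahedra, at $\zeta$ and at $\zeta^{-1}$, are
$$\psi(m)=\prod_{j=1}^N\frac{(\theta_j'')^{m_j}}{(\zeta\theta_j^{-1};\zeta)_{m_j}},\qquad
\psi^\vee(m)=\prod_{j=1}^N\frac{(\theta_j'')^{m_j}}{(\zeta^{-1}\theta_j^{-1};\zeta^{-1})_{m_j}}.$$
Both are functions on $(\ZZ/r)^N$, because $z_j''=1-z_j^{-1}$. Let $\varphi$ be the linear form $\varphi(v)=\sum_m\psi^\vee(-m)v(m)$, and let $\psi\otimes\varphi$ be the operator $v\mapsto\varphi(v)\psi$.

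\begin{proposition}\label{proj}
We have
$$\prod_{j=1}^N\frac{z_j''}{1-\theta_j^{-1}}\;\psi\otimes\varphi=\sum_{\ba\in\ZZ^{2N}}(-1)^{a\cdot a''}\,w_r(\ba)\,(\theta'')^{a}\,\theta^{-a''}\,\U(\ba).$$
\end{proposition}

\begin{proof}
Both sides are tensor products over the tetrahedra, so we may take $N=1$. Let
$$K=\theta''\,\U(1,0)+\theta^{-1}\U(0,1).$$
By \eqref{weyl} and the quantum binomial theorem, the coefficient of $(\theta'')^b\theta^{-c}\U(b,c)$ in $K^{b+c}$ is the symmetric Gaussian binomial coefficient evaluated at $\omega$. In particular $K^r=z''+z^{-1}=1$. Since $(\omega^n-\omega^{-n})/(\omega-\omega^{-1})=(-1)^{n-1}[n]$, we get for $0\le j<r$
\begin{equation}\label{Kj}
K^j=\sum_{b+c=j,\ b,c\ge0}(-1)^{bc}\frac{[b+c]!}{[b]!\,[c]!}\,(\theta'')^b\theta^{-c}\,\U(b,c).
\end{equation}
The symmetry $[r-n]=[n]$ gives $[b+c]!=[r-1]!/[r-1-b-c]!$. Therefore the right side of the proposition equals $\sum_{j=0}^{r-1}K^j$.

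The operator $P=r^{-1}\sum_{j=0}^{r-1}K^j$ is the projector onto the fixed vectors of $K$. By \eqref{Kj}, $\Tr K^j=0$ for $0<j<r$. Hence $P$ has trace one, and so it has rank one. The recursions
$$\theta''\psi(m-1)=(1-\theta^{-1}\zeta^m)\psi(m),\qquad \theta''\psi^\vee(m-1)=(1-\theta^{-1}\zeta^{-m})\psi^\vee(m)$$
say that $K\psi=\psi$ and $\varphi K=\varphi$. Thus $P$ is a multiple of $\psi\otimes\varphi$. The $(0,0)$ entry of $\psi\otimes\varphi$ is $1$. By \eqref{Kj}, that of $rP$ is $\sum_{j=0}^{r-1}\theta^{-j}=z''/(1-\theta^{-1})$.
\end{proof}

\subsection{The Reshetikhin--Turaev type functions}
Let $\bz$ be a solution of \eqref{glue}. Define a character of $\ZZ^N$ by
$$\chi(s)=(-1)^{\nu\cdot s}\,e^{s\cdot u/r}\,\theta^{-\bA\tp s}\,(\theta'')^{-\bB\tp s}.$$
Since $r$ is odd, \eqref{glue} says exactly that $\chi^r=1$. By \eqref{weyl} and the symmetry of $\bA\bB\tp$, the map $s\mapsto\chi(s)\U(-\partial s)$ is a representation of $(\ZZ/r)^N$. Its generators are the quantized gluing equations. The projector onto its invariant vectors is
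$$\Pi=r^{-N}\sum_{s\in(\ZZ/r)^N}\chi(s)\,\U(-\partial s).$$
By Lemma \ref{inj} and \eqref{trace}, $\Tr\Pi=1$. Hence $\Pi=\Omega^\vee\otimes\Omega$ for a vector $\Omega^\vee$ and a linear form $\Omega$.

\begin{definition}\label{defRT}
Let $\bg=\frac{1-r}2\,\bff$ and
$$\kappa=\big(\theta^{f''}(\theta'')^{-f}\big)^{r-1}\prod_{j=1}^N\frac{z_j''}{1-\theta_j^{-1}}.$$
The Reshetikhin--Turaev type functions are
$$\RT_r(\bz,\bxi)=\kappa^{1/2}\,\Omega\big(\U(\bg)\psi\big),\qquad \RT_r^\vee(\bz,\bxi)=\kappa^{1/2}\,\varphi\big(\U(\bg)\Omega^\vee\big).$$
\end{definition}

The two factors are defined up to multiplication by reciprocal scalars, and their product is well defined. Theorem \ref{thm1}(1) shows that the product does not depend on the roots $\theta_j,\theta_j''$ either. Explicit formulas for both factors in the case $\det\bB=\pm1$ are given in \eqref{RTexplicit}.

\subsection{The squared norm property}

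\begin{proof}[Proof of Theorem \ref{thm1}(1) and (2)]
By definition,
$$\RT_r\RT_r^\vee=\kappa\,\Tr\big(\Pi\,\U(\bg)(\psi\otimes\varphi)\U(\bg)\big).$$
Insert Proposition \ref{proj} and the formula for $\Pi$. By \eqref{trace}, $\U(\bg)\U(\ba)\U(\bg)=\U(\ba-(r-1)\bff)$, and the trace keeps only those $\ba$ that are congruent to $(r-1)\bff+\partial s$ modulo $r$. Thus
\begin{equation}\label{step1}
\RT_r\RT_r^\vee=\big(\theta^{f''}(\theta'')^{-f}\big)^{r-1}\sum_{s\in\{0,\dots,r-1\}^N}\ \sum_{\bn\in\ZZ^{2N}}\chi(s)\,(-1)^{a\cdot a''}\,(\theta'')^a\,\theta^{-a''}\,w_r(\ba),
\end{equation}
where $\ba=(r-1)\bff+r\bn+\partial s$. For this $\ba$ we have
$$(\theta'')^a\theta^{-a''}=\big((\theta'')^f\theta^{-f''}\big)^{r-1}\,(\theta'')^{\bB\tp s}\,\theta^{\bA\tp s}\,\prod_j(z_j'')^{n_j}z_j^{-n_j''}.$$
Since $r$ is odd, Lemma \ref{parity} gives
$$a\cdot a''\equiv(n+\bB\tp s)\cdot(n''+\bA\tp s)\equiv n\cdot n''+s\cdot d(\bn)+\nu\cdot s\pmod2 .$$
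The sign $(-1)^{\nu\cdot s}$ and all the $r$-th roots cancel against $\chi(s)$ and the prefactor. So \eqref{step1} becomes
\begin{equation}\label{step2}
\RT_r\RT_r^\vee=\sum_{s\in\{0,\dots,r-1\}^N}\ \sum_{\bn\in\ZZ^{2N}}\sigma(s,\bn),
\end{equation}
where
$$\sigma(s,\bn)=\bz^{\bn}\,(-1)^{s\cdot d(\bn)}\,e^{s\cdot u/r}\,w_r\big((r-1)\bff+r\bn+\partial s\big).$$

For $t\in\ZZ^N$ we have $d(\bn+\partial t)=d(\bn)$. Lemma \ref{parity} and \eqref{glue} give $\bz^{\bn+\partial t}=(-1)^{t\cdot d(\bn)}e^{t\cdot u}\,\bz^{\bn}$. Hence $\sigma$ is invariant under the action
$$(s,\bn)\mapsto(s-rt,\ \bn+\partial t)$$
of $\ZZ^N$ on $\ZZ^N\times\ZZ^{2N}$. The sum \eqref{step2} contains one point of each orbit. As $\partial$ is injective, we obtain another set of representatives by letting $s$ be arbitrary and letting $\bn$ run over representatives of $\ZZ^{2N}/\Gamma$. This proves (1), and shows that each term depends only on $[\bn]$.

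Replacing $\bxi$ by $\bxi+2\pi ix$ multiplies $\sigma(s,\bn)$ by $\zeta^{x\cdot s_{\bl}}$, where $s_{\bl}$ consists of the last $k$ entries of $s$. Averaging \eqref{step2} over $x$ therefore keeps exactly the terms with $s_{\bl}=0$. The same change of representatives, now for the action of $\ZZ^{N-k}$ on $\ZZ^{N-k}\times\ZZ^{2N}$, proves (2).

Finally, suppose that $w_r(\ba)\neq0$. Then $\bn+\partial s/r=\ba/r-(1-1/r)\bff$ lies in a bounded set that is independent of $r$. So the image of $\bn$ in $\RR^{2N}/\partial\RR^N$ is bounded in case (1), and its image in $\RR^{2N}/\partial\RR^{N-k}$ is bounded in case (2). Only finitely many classes $[\bn]$ have this property.
\end{proof}

\subsection{Comparison with the 1-loop invariant at level $r$}
Assume that $\det\bB=\pm1$ and $\bxi=\mathbf 0$. Let $Q=\bB^{-1}\bA$, which is a symmetric integer matrix, and let $L=\bB^{-1}\nu=Qf+f''$. For odd $r$, the definition in \cite[Section 2.2]{DG2} reads
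\begin{equation}\label{DGdef}
\tau_{\bz,r}=\frac{r^{-N/2}\,S(\theta)\,\prod_jD_r^*(\theta_j^{-1})^{1/r}}{\sqrt{\det(\bA\Delta_{\bz''}+\bB\Delta_{\bz}^{-1})\,\theta^{f''}(\theta'')^{-f}}},
\end{equation}
where $D_r^*(x)=\prod_{i=1}^{r-1}(1-\zeta^{-i}x)^i$ and
$$S(\theta)=\sum_{m\in(\ZZ/r)^N}\frac{\omega^{m\cdot Qm}\,q^{L\cdot m}\,\theta^{-Qm}}{\prod_j(\zeta\theta_j^{-1};\zeta)_{m_j}}.$$
It is stated there for one cusp, and we use the same formula for all $k$. The choices of roots affect it only by a root of unity.

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
In the formula for $\Pi$, substitute $t=\bB\tp s$. Then $-\partial s=(-t,Qt)$ and $\chi(s)=(-1)^{L\cdot t}\theta^{-Qt}(\theta'')^{-t}$. So the $(m,\tilde m)$ entry of $\Pi$ is $r^{-N}G(\tilde m)/G(m)$, where
$$G(m)=(-1)^{L\cdot m}\,\theta^{-Qm}\,(\theta'')^{-m}\,\omega^{m\cdot Qm}.$$
The values of $G$ are $r$-th roots of unity. We take $\Omega(v)=r^{-N/2}\sum_mG(m)v(m)$ and $\Omega^\vee=r^{-N/2}/G$.

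Write $\bg=(g,g'')$. We have $G(m\pm g)=G(m)G(\pm g)\zeta^{\pm m\cdot Qg}$ and $\zeta^{m\cdot(Qg+g'')}=\omega^{L\cdot m}$. Therefore
\begin{align*}
\Omega(\U(\bg)\psi)&=r^{-N/2}\,G(g)\,\omega^{g\cdot g''}\sum_mG(m)\,\omega^{L\cdot m}\,\psi(m),\\
\varphi(\U(\bg)\Omega^\vee)&=r^{-N/2}\,G(-g)^{-1}\omega^{-g\cdot g''}\sum_mG(-m)^{-1}\omega^{-L\cdot m}\,\psi^\vee(m).
\end{align*}
Since $-\omega=q$, the first sum is $S(\theta)$. The second is obtained from $S(\theta)$ by replacing $q$ with $q^{-1}$, so it is the complex conjugate of $S(\overline\theta)$. Up to roots of unity, we have shown that
\begin{equation}\label{RTexplicit}
\RT_r=\kappa^{1/2}\,r^{-N/2}\,S(\theta),\qquad \RT_r^\vee=\kappa^{1/2}\,r^{-N/2}\,\overline{S(\overline\theta)}.
\end{equation}
Finally,
$$D_r^*(x)\,\overline{D_r^*(\overline x)}=\prod_{i=1}^{r-1}(1-\zeta^ix)^r=\Big(\frac{1-x^r}{1-x}\Big)^r.$$
With $x=\theta_j^{-1}$, formula \eqref{DGdef} now gives
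$$\frac{|\tau_{\bz,r}\tau_{\overline\bz,r}|}{|\tau_{\bz,1}|^2}=|\kappa|\,r^{-N}\,|S(\theta)S(\overline\theta)|.$$
By \eqref{RTexplicit}, this is $|\RT_r\RT_r^\vee|$.
\end{proof}

\section{Asymptotics of the state sums}\label{secasym}

\subsection{The Hessian at the geometric point}
In this subsection $X$ is geometric, and we write $\bz$ for $\bz^0$. Let $H$ be the positive definite $N\times N$ matrix with $s\cdot Hs=h(\partial s,\partial s)$, where $h$ is the form \eqref{defh} at $\bal^0$. Let $H_e$ be its upper left block of size $N-k$.

\begin{proposition}\label{hess}
With $\rho$ as in Lemma \ref{wasym},
$$\frac{2^{N/2}\rho(\bal^0)}{\sqrt{\det H}}=\frac1{2\,|\tau(M,\bl,X,\bz)|},\qquad
\det H_e=2^{-k}\,\Big|\det\im\Big(\frac{\partial\omega_{m_i}}{\partial\omega_{l_j}}\Big)\Big|\,\det H.$$
\end{proposition}

\begin{proof}
Consider one tetrahedron with shape $z$. The triangle with vertices $0,1,z$ has angles $\alpha,\alpha',\alpha''$, and so
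$$\cot\alpha'+\cot\alpha''=\frac{|z-1|^2}{\im z},\qquad \cot\alpha+\cot\alpha'=\frac1{\im z},\qquad -\cot\alpha'=\frac{\Re(z-1)}{\im z}.$$
For real numbers $A,B,C,D$ these identities give
\begin{equation}\label{herm}
\frac{\big(C(z-1)+D\big)\,\overline{\big(A(z-1)+B\big)}}{\im z}=h\big((D,-C),(B,-A)\big)+i\,(CB-DA).
\end{equation}
Define matrices $\Phi$ and $\Psi$ by
$$\Phi_{ij}=\frac{\bA_{ij}(z_j-1)+\bB_{ij}}{\sqrt{\im z_j}},\qquad \Psi_{ij}=\frac{\bC_{ij}(z_j-1)+\bD_{ij}}{\sqrt{\im z_j}}.$$
Summing \eqref{herm} over the tetrahedra and using (F2), we obtain
\begin{equation}\label{gram}
\Phi\Phi^*=H,\qquad \im(\Psi\Phi^*)=\pm2\,(0\ \ \mathrm{Id}_k).
\end{equation}
Since $A(z-1)+B=z(Az''+Bz^{-1})$, it follows that
$$\sqrt{\det H}=\big|\det(\bA\Delta_{\bz''}+\bB\Delta_{\bz}^{-1})\big|\prod_{j=1}^N\frac{|z_j|}{\sqrt{\im z_j}}.$$
By \eqref{sines} and $\im z=|z|\sin\alpha$, each tetrahedron satisfies
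$$\frac{\sqrt{2\im z}}{|z|}\prod_{\beta=\alpha,\alpha',\alpha''}(2\sin\beta)^{\frac\beta\pi-\frac12}=|z''|^{\alpha/\pi}\,|z|^{-\alpha''/\pi}.$$
By \eqref{kernel}, $\bal^0-\pi\bff$ lies in $\partial\RR^{N-k}$. By \eqref{dV} and the edge equations, $dV_{\bal^0}$ vanishes on this vector. In view of the first line of \eqref{dV}, this means that
$$\prod_j|z_j''|^{\alpha_j/\pi}|z_j|^{-\alpha_j''/\pi}=\prod_j|z_j''|^{f_j}|z_j|^{-f_j''}.$$
The last three displays prove the first formula.

Next, put $dy_j=\sqrt{\im z_j}\,dz_j/(z_j(z_j-1))$ at the point $\bz$. The differentials of the logarithmic holonomies of the chosen edges and of $l_1,\dots,l_k$ are the entries of $\Phi\,dy$. Those of $m_1,\dots,m_k$ are the entries of $\Psi\,dy$. Hence the last $k$ columns of $E=\Psi\Phi^{-1}$ form the matrix $(\partial\omega_{m_i}/\partial\omega_{l_j})$. Since $\Psi\Phi^*=EH$ and $H$ is real, \eqref{gram} gives $\im E=\pm2\,(0\ \ \mathrm{Id}_k)H^{-1}$. So $\im(\partial\omega_{m_i}/\partial\omega_{l_j})$ is $\pm2$ times the lower right $k\times k$ block of $H^{-1}$. By Jacobi's formula for complementary minors, this block has determinant $\det H_e/\det H$. This proves the second formula.
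\end{proof}

\subsection{Proofs of the asymptotic formulas}

\begin{proof}[Proof of Theorem \ref{thm2}]
We prove the two formulas of (1) together. Let $n=N-k$ in the case of $W_r(X)$, and let $n=N$ in the case of $Z_r(X,\bxi,\mathbf 0)$. In both cases the sum is
$$\Sigma_r=\sum_{s\in\ZZ^n}e^{s\cdot u/r}\,w_r\big((r-1)\bff+\partial s\big),$$
since $s\cdot u=0$ for $s\in\ZZ^{N-k}$. By \eqref{kernel}, $\bal^0=\pi\bff+\pi\partial t_0$ for some $t_0\in\RR^{N-k}$. In the variable $y=s/(r-1)-t_0$, the angles of the term $s$ are $\bal^0+\pi\partial y$. The nonzero terms have $y$ in a fixed compact polytope. So there are $O(r^n)$ of them, and $e^{s\cdot u/r}=e^{y\cdot u}(1+O(r^{-1}))$ for each.

Put $F(y)=V(\bal^0+\pi\partial y)/\pi$ on this polytope. It is concave. Since $\bz^0$ solves \eqref{glue} with $\bxi=\mathbf 0$, formula \eqref{dV} shows that $0$ is a critical point. The Hessian there is $-\pi H_n$, where $H_{N-k}=H_e$ and $H_N=H$. Hence $0$ is the unique maximum of $F$, and $F(0)=\Vol(M)/\pi$.

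By Lemma \ref{wasym}(1), the terms with $y$ outside a fixed neighborhood of $0$ contribute $O(e^{r(F(0)-\epsilon)})$ for some $\epsilon>0$. Near $0$ we insert a smooth cutoff and use Lemma \ref{wasym}(2). Lemma \ref{laplace} then gives
$$\Sigma_r=\frac{r^{-N/2}\,(2r)^{n/2}\,\rho(\bal^0)}{\sqrt{\det H_n}}\;e^{\frac r\pi\Vol(M)}\,\big(1+O(r^{-1})\big).$$
The relative errors $O(r^{-1})$ in the individual terms are harmless, because the sum of the absolute values of the terms has the same order as $\Sigma_r$. Both formulas in (1) now follow from Proposition \ref{hess}.

For (2), let $\mathcal Q=\mathcal P\cap(\bal+\partial\RR^{N-k})$. By \eqref{kernel}, this is the set of nonnegative angle structures with the holonomies of $\bal$. Consider the points $\pi(\ba_r+\partial s)/(r-1)$ that lie in $\mathcal P$. There are polynomially many for each $r$, and all their accumulation points as $r\to\infty$ lie in $\mathcal Q$. By Lemma \ref{wasym}(1), the upper limit in (2) is at most $\max_{\mathcal Q}V$.

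Conversely, every point of $\mathcal Q$ in the interior of $\mathcal P$ is the limit of a sequence of such points, one for each large $r$. These interior points are dense in $\mathcal Q$, because $\bal$ is one of them and $\mathcal Q$ is convex. All terms of the sum are nonnegative, so the lower limit is at least $\max_{\mathcal Q}V$. If $\bal$ consists of the arguments of a solution of \eqref{glue}, then it is a critical point of $V|_{\mathcal Q}$ by \eqref{dV} and the edge equations. By concavity it is the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix a representative $\bn$ of each of the finitely many classes in Theorem \ref{thm1}. Let $n=N$ for the sum in Theorem \ref{thm1}(1), and let $n=N-k$ for the sum in Theorem \ref{thm1}(2). Put
$$\mathcal Q_{\bn}=\mathcal P\cap\big(\pi(\bff+\bn)+\partial\RR^n\big).$$
This is a compact subset of $\mathcal P_\pi$, because $\bff+\bn$ is integral and $\partial s$ does not change edge sums.

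The nonzero terms of $Z_r(X,\bxi,\bn)$ or $W_r(X,\bn)$ have $|s|=O(r)$, so the factors $e^{s\cdot u/r}$ are bounded. As $r\to\infty$, their angles $\pi\ba/(r-1)$ accumulate only on $\mathcal Q_{\bn}$. If $\mathcal Q_{\bn}$ is empty, the sum vanishes for large $r$. Otherwise, by Lemma \ref{wasym}(1), its absolute value is at most
\begin{equation}\label{cellbound}
\exp\Big(\frac r\pi\max_{\mathcal Q_{\bn}}V+o(r)\Big).
\end{equation}
Together with Theorem \ref{thm1}(1), this proves the upper bound.

Now assume (D). If $\det\bB=\pm1$, then $d$ identifies $\ZZ^{2N}/\Gamma$ with $\ZZ^N$. If $H^1(\widehat M;\ZZ/2)=0$, then $\ZZ^{2N}/\Gamma_e$ is torsion free by (F3). In either case, $[\bn]\ne0$ implies $\bn\notin\partial\RR^n$, and therefore $\bal^0\notin\mathcal Q_{\bn}$. A point of $\mathcal Q_{\bn}$ is then either a nonnegative angle structure other than $\bal^0$, or a point of $\mathcal P_\pi$ with an edge sum different from $2\pi$. Its volume is less than $\Vol(M)$, by the uniqueness of the maximum in the first case and by (D) in the second.

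By compactness and \eqref{cellbound}, the terms with $[\bn]\neq0$ are exponentially smaller than $\exp(\frac r\pi\Vol(M))$. Parts (1) and (2) now follow from Theorems \ref{thm1} and \ref{thm2}(1).
\end{proof}

\subsection{Dependence on the triangulation}

\begin{proposition}\label{pachner}
Let $X'$ be obtained from $X$ by a 2--3 move on a bipyramid. Then $W_r(X')$ is the sum of those terms of $W_r(X)$ in which the two angles inside the bipyramid at each equatorial edge add up to at most $r-1$. In particular $W_r(X')\le W_r(X)$. If both triangulations are geometric, then $W_r(X')=W_r(X)(1+O(e^{-\epsilon r}))$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
Let the three tetrahedra around the new edge $e$ have angles $(r-1-b_i-c_i,\,b_i,\,c_i)$ for $i=1,2,3$, where the first angle is at $e$. We label them so that the state $s$ of $e$ acts by $(b_i,c_i)\mapsto(b_i+s,c_i-s)$. The edge sum at $e$ is $2(r-1)$, so $\sum_i(b_i+c_i)=r-1$.

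The 3--2 move gives the two tetrahedra of $X$ the six angles $b_i+c_j$ with $i\ne j$. This map preserves edge sums and peripheral holonomies, and it sends the leading-trailing deformation of an old edge to that of the same edge (see \cite{AK,KLV}). It therefore maps the coset defining $W_r(X')$ onto the coset defining $W_r(X)$. Its fibers are the orbits of $s$. The total angle at the $i$-th equatorial edge is $r-1-b_i-c_i$.

If some $b_i+c_j$ is negative, with $i=j$ allowed, then every term in the fiber vanishes. Suppose that all nine numbers $b_i+c_j$ are nonnegative. They are then at most $r-1$, and the fiber contributes
$$\sum_s\prod_{i=1}^3\frac{[b_i+c_i]!}{[b_i+s]!\,[c_i-s]!}.$$
Replace $1/[c_3-s]!$ by $[t+s]!/[r-1]!$, where $t=r-1-c_3=b_1+b_2+b_3+c_1+c_2$. This is also valid for $s>c_3$, since $[r]=0$. The $q$-Pfaff--Saalsch\"utz identity \cite[(1.7.2)]{GR}, written with symmetric quantum factorials, states that
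$$\sum_s\frac{[t+s]!}{\prod_{i=1}^3[b_i+s]!\,\prod_{j=1}^2[c_j-s]!}=\frac{\prod_{i=1}^3[t-b_i]!}{\prod_{i=1}^3\prod_{j=1}^2[b_i+c_j]!}.$$
Since $[t-b_i]!=[r-1]!/[b_i+c_3]!$, the fiber contributes $[r-1]!^2/\prod_{i\ne j}[b_i+c_j]!$. This is the weight of the two tetrahedra of $X$, which proves the first two claims.

If both triangulations are geometric, the three equatorial angles of the bipyramid at $\bal^0$ are less than $\pi$. The omitted terms then stay away from $\bal^0$. They are exponentially small, as in the proof of Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} J. E. Andersen and R. Kashaev, \emph{A TQFT from quantum Teichm\"uller theory}, Comm. Math. Phys. 330 (2014), 887--934.

\bibitem{BBA} S. Baseilhac and F. Ben Aribi, \emph{Volume Conjecture and quantum hyperbolic invariants: the figure eight knot complement}, arXiv:2604.16077.

\bibitem{BB} S. Baseilhac and R. Benedetti, \emph{Classical and quantum dilogarithmic invariants of flat $PSL(2,\CC)$-bundles over 3-manifolds}, Geom. Topol. 9 (2005), 493--569.

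\bibitem{BaBa} V. V. Bazhanov and R. J. Baxter, \emph{Star-triangle relation for a three-dimensional model}, J. Statist. Phys. 71 (1993), 839--864.

\bibitem{BWY} F. Bonahon, H. Wong and T. Yang, \emph{Asymptotics of quantum invariants of surface diffeomorphisms I: conjecture and algebraic computations}, arXiv:2112.12852.

\bibitem{CY} Q. Chen and T. Yang, \emph{Volume conjectures for the Reshetikhin--Turaev and the Turaev--Viro invariants}, Quantum Topol. 9 (2018), 419--460.

\bibitem{DG} T. Dimofte and S. Garoufalidis, \emph{The quantum content of the gluing equations}, Geom. Topol. 17 (2013), 1253--1315.

\bibitem{DG2} T. Dimofte and S. Garoufalidis, \emph{Quantum modularity and complex Chern--Simons theory}, Commun. Number Theory Phys. 12 (2018), 1--52; arXiv:1511.05628.

\bibitem{FK} L. D. Faddeev and R. M. Kashaev, \emph{Quantum dilogarithm}, Modern Phys. Lett. A 9 (1994), 427--434.

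\bibitem{FG} D. Futer and F. Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. 541 (2011), 159--182.

\bibitem{GHRS} S. Garoufalidis, C. D. Hodgson, J. H. Rubinstein and H. Segerman, \emph{1-efficient triangulations and the index of a cusped hyperbolic 3-manifold}, Geom. Topol. 19 (2015), 2619--2689.

\bibitem{GK} S. Garoufalidis and R. Kashaev, \emph{A meromorphic extension of the 3D index}, Res. Math. Sci. 6 (2019), Paper No. 8.

\bibitem{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, second edition, Cambridge University Press, 2004.

\bibitem{G} H. Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{HKS} C. Hodgson, A. Kricker and R. Siejakowski, \emph{On the asymptotics of the meromorphic 3D-index}, arXiv:2109.05355.

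\bibitem{Ka} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997), 269--275.

\bibitem{KLV} R. Kashaev, F. Luo and G. Vartanov, \emph{A TQFT of Turaev--Viro type on shaped triangulations}, Ann. Henri Poincar\'e 17 (2016), 1109--1143.

\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu and T. Yang, \emph{$\mathrm U_{q\tilde q}\mathfrak{sl}(2;\RR)$ Turaev--Viro invariants for cusped 3-manifolds}, arXiv:2608.16560.

\bibitem{L} F. Luo, \emph{Volume optimization, normal surfaces, and Thurston's equation on triangulated 3-manifolds}, J. Differential Geom. 93 (2013), 299--326.

\bibitem{MWY} Y. Meng, B. Wu and Y. Yang, \emph{On the Chen--Yang volume conjecture for one-edge 3-manifolds with geodesic boundary}, arXiv:2611.39989.

\bibitem{MW} S. Ming and B. Wu, \emph{Adjoint Reidemeister torsion from hyperbolic gluing equations}, arXiv:2609.29299.

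\bibitem{N} W. D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic 3-manifolds}, Topology '90, de Gruyter, Berlin, 1992, 243--271.

\bibitem{NZ} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{O} T. Ohtsuki, \emph{On the asymptotic expansion of the Kashaev invariant of the $5_2$ knot}, Quantum Topol. 7 (2016), 669--735.

\bibitem{R} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{W} K. H. Wong, \emph{On the Kashaev--Luo--Vartanov partition function for cusped 3-manifolds: asymptotics and a squared norm property}, arXiv:2609.33922.

\end{thebibliography}
\end{document}
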